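\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\ind}{\mathbf 1}

\title[Polynomials of every degree along thin sets of primes]{Variational estimates along Piatetski-Shapiro primes in a range independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<c<15/14$ we prove $r$-variational estimates on $L^s$, $s>1$, $r>2$, for ergodic averages and truncated Hilbert transforms along polynomials of arbitrary degree evaluated at the primes of the form $\lfloor n^c\rfloor$. They follow from a power saving estimate for Weyl sums over these primes, valid in the same range of $c$ for all degrees.
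\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,\dots,T_m$ be commuting invertible measure preserving transformations of a $\sigma$-finite measure space $(X,\mu)$. Let $P=(P_1,\dots,P_m)$ be a mapping whose components are integer polynomials of degree at most $d$ vanishing at zero, and write $T^{P(n)}=T_1^{P_1(n)}\cdots T_m^{P_m(n)}$. For a subset $\bfP$ of the primes $\PP$ put $\bfP_N=\bfP\cap[1,N]$ and
\[
 \mathscr A_Nf(x)=\frac1{|\bfP_N|}\sum_{p\in\bfP_N}f\big(T^{P(p)}x\big).
\]
For $\bfP=\PP$ and linear $P$, these averages converge almost everywhere when $f\in L^s$, $s>1$, by the work of Bourgain and Wierdl \cite{bou,wrl}. General polynomial mappings were treated by Trojan \cite{tr1}, and LaVictoire \cite{lav} showed that convergence can fail for $s=1$.

The classical thin sets of primes are the Piatetski-Shapiro primes $\PP\cap\{\lfloor n^c\rfloor:n\in\mathbb N\}$. Their asymptotic count was found for $1<c<12/11$ in \cite{ps}, and for $c<2817/2426$ by Rivat and Sargos \cite{rs}. Ergodic theorems along them were proved by Mirek \cite{m}, and variational estimates by Trojan \cite{tr}, whose paper is our starting point. For these primes the hypotheses of \cite{tr} read $c<16/15$ if $d=1$, $c<65/62$ if $d=2$, and $c<1+O(d^{-3})$ for large $d$. A dependence on the degree also occurs in the Waring--Goldbach problem for these primes \cite{ag}. For recent work on multiple averages see Mousavi \cite{mou}.

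The dependence has a clear cause. A Fourier expansion of the indicator function of a set of density $N^{-\delta}$ produces $N^\delta$ Weyl sums, so each of them has to be estimated with a saving of $N^{-\delta}$. The savings known for Weyl sums deteriorate as the degree grows. Thus that method gives no exponent $c>1$ which is good for all polynomials. We show that every $c<15/14$ is.

Throughout, $14/15<\gamma<1$, and $\psi:[1,\infty)\to(0,1]$ is a nonincreasing $C^1$ function with
\begin{equation}\label{eq:psi}
 \psi(t)\gtrsim t^{\gamma-1},\qquad |t\psi'(t)|\lesssim\psi(t).
\end{equation}
As usual $A\lesssim B$ means $|A|\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. We let $\bfP$ be either of the two sets
\[
 \big\{p\in\PP:\{\pm p^\gamma\}<\psi(p)\big\}.
\]
The minus sign, with $\gamma=1/c$ and $\psi(t)=(t+1)^\gamma-t^\gamma$, gives the Piatetski-Shapiro primes. The $r$-variation of a sequence is
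\[
 V_r(a_N)=\sup_{N_0<\dots<N_J}\Big(\sum_{j=1}^J|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r},
\]
and averages are considered only for those $N$ for which they are defined.

\begin{mainthm}\label{thm:A}
For $1<s<\infty$, $r>2$ and $f\in L^s(X,\mu)$,
\[
 \|V_r(\mathscr A_Nf)\|_{L^s}\le C\frac r{r-2}\|f\|_{L^s},
\]
where $C$ depends only on $s,d,m,\gamma$ and $\psi$. The averages $\mathscr A_Nf$ converge almost everywhere to the same limit as the averages along all primes.
\end{mainthm}

\begin{mainthm}\label{thm:B}
The same inequality holds for the truncated Hilbert transforms
\[
 \mathscr H_Nf(x)=\sum_{p\in\bfP_N}\Big(f\big(T^{P(p)}x\big)-f\big(T^{P(-p)}x\big)\Big)\frac{\log p}{p\,\psi(p)}.
\]
In particular, they converge almost everywhere.
\end{mainthm}

Both theorems rest on the following estimate, in which the degree affects the size of the saving but not the range of $\gamma$.

\begin{mainthm}\label{thm:C}
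For every $d\ge1$ there is $\eta=\eta(\gamma,d)>0$ such that, uniformly over all real polynomials $P$ of degree at most $d$,
\[
 \sum_{p\in\bfP_N}e^{2\pi iP(p)}\frac{\log p}{\psi(p)}=\sum_{p\le N}e^{2\pi iP(p)}\log p+O(N^{1-\eta}).
\]
\end{mainthm}

For Piatetski-Shapiro primes, Theorems \ref{thm:A} and \ref{thm:B} enlarge the range of \cite{tr} in every degree. To our knowledge Theorem \ref{thm:C} is new for each $d\ge2$. For $d=1$, Balog and Friedlander \cite{bf} have the wider range $c<9/8$. We do not reach the natural goal, which is the whole range where the prime number theorem is known, and we do not treat the slowly varying perturbations of $p^\gamma$ allowed in \cite{tr}.

In the proof we never ask a Weyl sum of high degree to compensate for the density of the set. After a combinatorial decomposition of the primes, the sparse sets that arise are locally linear or quadratic Bohr sets. We cover them almost evenly by short arithmetic progressions lying inside them. This step involves only linear and quadratic sums, and it determines the range of $\gamma$. On the progressions any small power saving is enough. What remains is to show that the polynomial cannot resonate with the sparse set of admissible directions, and this follows because a fractional power is not a polynomial (Lemma \ref{lem:osc}).

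The local approximation of Piatetski-Shapiro sequences by Beatty sequences is well known, see \cite{sp}. Cutting a neighbourhood of a hyperbola into progressions, in order to estimate twisted divisor sums in short intervals, is an idea of Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{mstt}. In Section \ref{sec:var} we follow the comparison scheme of \cite{tr}.

\section{Exponential sums}

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\ZZ$. The symbol $\EE$ denotes the average over a finite set or over a real box. Sums over a box run over its integer points, and $|h|$ is the maximum norm of a vector. We quote three standard results.

\begin{lemma}[van der Corput, {\cite[Chapters 2 and 3]{gk}}]\label{lem:vdc}
If $|F''|\simeq\lambda$ on an interval $I$, then $\sum_{n\in I}e(F(n))\lesssim|I|\lambda^{1/2}+\lambda^{-1/2}+1$. If $|F''|\ge\lambda$ on $I$, then $\int_Ie(F)\lesssim\lambda^{-1/2}$.
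\end{lemma}

\begin{lemma}[Weyl; the abelian case of {\cite[Theorem 8.6 and erratum]{gt}}]\label{lem:weyl}
For all $D,k$ there is $C$ with the following property. Let $0<\epsilon<1/2$, let $L_1,\dots,L_k\ge\epsilon^{-C}$, and let $B\subset\prod_i[1,L_i]$ be a box. If the real polynomial $\sum_\alpha\xi_\alpha z^\alpha$ has degree at most $D$ and
\[
 \Big|\sum_{z\in B}e\Big(\sum_\alpha\xi_\alpha z^\alpha\Big)\Big|\ge\epsilon L_1\cdots L_k,
\]
then there is a positive integer $q\le\epsilon^{-C}$ with $\|q\xi_\alpha\|\le\epsilon^{-C}L^{-\alpha}$ for all $\alpha\neq0$.
\end{lemma}

\begin{lemma}[Fouvry--Iwaniec, {\cite[Lemma 1]{fi}}]\label{lem:fi}
The number of quadruples of positive integers $h,h'\simeq K$ and $n,n'\simeq N$ with $|h/h'-(n'/n)^\gamma|\le\Delta$ is $\lesssim KN\log(2KN)+\Delta K^2N^2$.
\end{lemma}

The next lemma excludes resonances. Its point is that the term depending on the degree is not multiplied by the number of frequencies.

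\begin{lemma}\label{lem:osc}
Let $-1<a<0$. Let $\mathcal A\subset\RR\setminus\{0\}$ be finite, and suppose that distinct elements of $\mathcal A\cup\{0\}$ differ by at least $S$. For every real polynomial $p$ of degree at most $D$, every interval $I\subset[1,2]$ and $0<\epsilon<1$,
\[
 \sum_{A\in\mathcal A}\Big|\int_Ie\big(At^a+p(t)\big)\,dt\Big|\lesssim_{a,D}|\mathcal A|\,\epsilon^{-1}S^{-1/2}+\epsilon^{1/D}.
\]
\end{lemma}

\begin{proof}
The second derivative of the phase is $a(a-1)t^{a-2}(A-g(t))$, where $g(t)=t^{2-a}p''(t)/(a(1-a))$. Let $G=\max_{[1,2]}|g|$. We have $g'(t)=t^{1-a}\tilde p(t)$ with a polynomial $\tilde p$. Differentiation multiplies the coefficient of $t^{i+2-a}$ in $g$ by $i+2-a\simeq1$, so $\max_{[1,2]}|\tilde p|\simeq G$. Moreover, $g$ has $O(1)$ intervals of monotonicity.

The sets $E_A=\{t\in I:|A-g(t)|<\epsilon^2S/2\}$ are disjoint. Each $I\setminus E_A$ is a union of $O(1)$ intervals, and contributes $O(\epsilon^{-1}S^{-1/2})$ by Lemma \ref{lem:vdc}. It remains to bound $\sum_A|E_A|$.

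If some $E_A$ is nonempty, then $G\ge S/2$, and $O(G/S)$ of these sets are nonempty. By the Remez inequality, $|g'|\ge\epsilon G$ outside a set $Z$ of measure $O(\epsilon^{1/D})$. Therefore $|E_A\setminus Z|\lesssim\epsilon S/G$, and $\sum_A|E_A|\lesssim|Z|+\epsilon\lesssim\epsilon^{1/D}$.
\end{proof}

We now fix the parameters. Let $x$ be large and put
\[
 \delta=1-\gamma,\qquad\kappa=\tfrac1{15}-\delta>0,\qquad R=\lfloor x^\theta\rfloor,\qquad H=x^\delta R,\qquad H_*=HR^{10}.
\]
We write $A\lessapprox B$ if $A\lesssim R^CB$ with an \emph{absolute} exponent $C$. A quantity is \emph{negligible} if it is $\lessapprox x^{-\kappa/10}$. We take $\theta=\theta(\gamma)>0$ so small that every negligible quantity met below is $O(R^{-1})$.

Fix a smooth function $w$ of integral one which is positive on $(-1,1)$ and vanishes elsewhere. Let $W_K(t)=K\sum_{n\in\ZZ}w(K(t+n))$. This function has mean one, and its Fourier coefficients are bounded by one. For $K\le x$, truncating its Fourier series at $|h|\le KR$ causes an error $O(x^{-10})$, which we ignore. For $|t'|\le1/K$ we have
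\begin{equation}\label{eq:lip}
 W_K(t)\lesssim W_{K/4}(t),\qquad |W_K(t+t')-W_K(t)|\lesssim K|t'|\,W_{K/4}(t).
\end{equation}
Given $\beta\in\RR$, set
\[
 V(t)=W_H(t-\beta)-1,\qquad V^+(t)=W_{H/4}(t-\beta)+1.
\]
All estimates are uniform in $\beta$. On $\RR^r$ the symbols $W_K$, $V$, $V^+$ denote the corresponding tensor powers. Thus $V$ has mean zero, $V^+$ has mean $2^r$, and \eqref{eq:lip} holds with $V,V^+,H$ in place of $W_K,W_{K/4},K$.

A Fourier expansion and Lemma \ref{lem:vdc} give, for any interval $I\subset[x,2x]$,
\begin{equation}\label{eq:count}
 \sum_{k\in I}V^+(k^\gamma)\lesssim|I|+\sum_{1\le h\le HR}\Big((hx^\gamma)^{1/2}+x(hx^\gamma)^{-1/2}\Big)\lesssim|I|+x^{2/3}.
\end{equation}
Varying $\beta$, we deduce that for any arc $J\subset\RR/\ZZ$ with $|J|\gtrsim1/H$,
\begin{equation}\label{eq:arc}
 \#\{k\in I:k^\gamma\in J\}\lesssim|J|\big(|I|+x^{2/3}\big).
\end{equation}

The core of the paper is the following statement.

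\begin{proposition}\label{prop}
Let $\cN=\prod_{i=1}^l[N_i,2N_i]$, and let $\phi:(0,\infty)^l\to\RR^r$ be of one of two kinds.
\begin{enumerate}
\item[(I)] $l=1$, $r\in\{1,2\}$, $x^{19/30}\lesssim N_1\lesssim x$, and $\phi(z)=(z/N_1)^\gamma\lambda$. Here $\lambda\in\RR^r$ satisfies $|\lambda|\lesssim x^\gamma$, and $|h\cdot\lambda|\ge x^{4/5}$ for all $h\in\ZZ^r$ with $0<|h|\le H_*$.
\item[(II)] $l=2$, $r=1$, $N_1,N_2\gtrsim x^{11/30}$, $x^{14/15}\lesssim N_1N_2\lesssim x$, and $\phi(z)=\lambda\big(z_1z_2/(N_1N_2)\big)^\gamma$ with $\lambda\simeq x^\gamma$.
\end{enumerate}
For every $D$ there is $\eta=\eta(\gamma,D)>0$ such that, for all boxes $B\subset\cN$ and all real polynomials $\cP$ of degree at most $D$,
\[
 \sum_{z\in B}V(\phi(z))\,e(\cP(z))\lesssim x^{-\eta}|\cN|.
\]
\end{proposition}

To prepare the proof, put
\[
 \rho=(xR^{10})^{-1/(l+1)},\qquad U_i=\lfloor\rho N_i\rfloor,\qquad\cU=\ZZ^l\cap\prod_i(U_i,2U_i].
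\]
In case (I) we have $U_1\gtrapprox x^{2/15}$. In case (II) we have $U_i\gtrapprox x^{1/30}$ and $U_1U_2\gtrapprox x^{4/15}$. Below, $y$ ranges over the real box $\cN$, and $u$ over the set of directions $\cU$. To each $y$ we attach the block
\[
 Q_y=\ZZ^l\cap\prod_i[y_i,y_i+R^2U_i)
\]
and the Taylor polynomial $\phi^y$ of $\phi$ at $y$ of degree $l$. On $Q_y$,
\begin{equation}\label{eq:taylor}
 |\phi-\phi^y|\lesssim x^\gamma(R^2\rho)^{l+1}\le(HR)^{-1}.
\end{equation}

The equidistribution of $\phi^y$ is measured by a quantity $\cD(y)$. In case (I) let
\[
 \cD(y)=\sum_{0<|h|\le H_*}\min\Big(1,\frac1{U_1\|h\cdot\phi'(y)\|}\Big).
\]
In case (II) let $M=\nabla^2\phi(y)$ and
\[
 \cD(y)=H_*\sum_{1\le h\le H_*}\cD_h(y),\qquad
 \cD_h(y)^2=\frac1{U_1U_2}\sum_{\substack{v\in\ZZ^2\\|v_i|\le R^2U_i}}\ \prod_{i=1}^2\min\Big(1,\frac1{U_i\|h(Mv)_i\|}\Big).
\]

\begin{lemma}\label{lem:D}
We have $\EE_y\cD(y)\lessapprox x^{-2\kappa}$.
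\end{lemma}

\begin{proof}
For $1\le U\le x$ and $A>0$,
\begin{equation}\label{eq:min}
 \frac1A\int_{-A}^A\min\Big(1,\frac1{U\|t\|}\Big)dt\lessapprox\min\Big(1,\frac1U+\frac1{UA}\Big).
\end{equation}
In case (I), the function $h\cdot\phi'(y)$ has size $A=|h\cdot\lambda|/N_1$ and derivative of size $A/N_1$. Hence
\[
 \EE_y\cD\lessapprox x^{2\delta}\big(U_1^{-1}+\rho^{-1}x^{-4/5}\big)\lessapprox x^{2\delta-2/15}=x^{-2\kappa}.
\]

In case (II) use the coordinates $\sigma=\gamma\phi(y)/(y_1y_2)$ and $\tau=y_2/y_1$. Their logarithms are obtained from $(\log y_1,\log y_2)$ by an invertible affine map whose linear part depends only on $\gamma$. We have
\[
 Mv=\sigma\big(\gamma v_2-\delta\tau v_1,\ \gamma v_1-\delta v_2/\tau\big).
\]
Fix $v\ne0$ and let $\omega=\max_i|v_i|/N_i$. The Jacobian of $Mv$ with respect to $(\log\sigma,\log\tau)$ is
\[
 \delta\sigma^2\big(\gamma\tau v_1^2-2\delta v_1v_2+\gamma v_2^2/\tau\big)\simeq\frac{x^{2\gamma}\omega^2}{N_1N_2},
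\]
because $\gamma>\delta$. The map is at most two-to-one, since $Mv\neq0$ and prescribing its direction gives a nontrivial equation of degree at most two for $\tau$. So, with $A_i=hx^\gamma\omega/N_i$, the distribution of $hMv$ has density $O((A_1A_2)^{-1})$ and is supported where the $i$th coordinate is $O(A_i)$.

By \eqref{eq:min}, the mean of the product in the definition of $\cD_h^2$ is therefore $\lessapprox(U_1U_2)^{-1}+(h\rho x^\gamma\omega)^{-1}$. Since $\sum_{v\ne0}\omega^{-1}\lessapprox U_1U_2/\rho$, we obtain, after adding the term $v=0$,
\[
 \EE_y\cD_h^2\lessapprox\frac1{U_1U_2}+\frac1{h\rho^2x^\gamma}\lessapprox x^{-4/15}+h^{-1}x^{\delta-1/3}.
\]
The Cauchy--Schwarz inequality gives $\EE_y\cD\lessapprox x^{2\delta-2/15}+x^{2\delta-1/6}\lesssim x^{-2\kappa}$.
\end{proof}

Call $y$ \emph{good} if $\cD(y)\le x^{-\kappa}$. Write
\[
 \phi^y(z+tu)=\phi^y(z)+t\phi_1+t^2\phi_2.
\]
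In case (I), $\phi_1=u\phi'(y)$ and $\phi_2=0$. In case (II), $\phi_1=\nabla\phi^y(z)\cdot u$ and $\phi_2=\frac12u\cdot Mu$. The directions along which $\phi^y$ is almost constant modulo one are selected by the weights
\[
 \chi(z,u)=\prod_{i=1}^lW_{HR^{2i}}(\phi_i),\qquad\chi^+(z,u)=\prod_{i=1}^lW_{HR^{2i}/4}(\phi_i).
\]
The last factor of $\chi^+$ does not depend on $z$, and we denote it by $b(y,u)$. Finally, put
\[
 \Omega(z,u)=V(\phi^y(z))\chi(z,u),\qquad\Omega^+(z,u)=V^+(\phi^y(z))\chi^+(z,u).
\]
Part (b) of the next lemma says that almost all points of the sparse set have almost the same weighted number of admissible directions.

\begin{lemma}\label{lem:local}
Let $Q'\subset Q_y$ be a box.
\begin{enumerate}
\item[(a)] For every $y$ and every residue class $\mathcal C\subset\ZZ^l$ modulo $q\le R$,
\[
 \frac1{|Q_y|}\Big|\sum_{z\in Q'\cap\mathcal C}V(\phi^y(z))\Big|+\big|\EE_{z\in Q_y}V^+(\phi^y(z))-2^r\big|\lessapprox\cD(y).
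\]
\item[(b)] For good $y$, both $\EE_ub(y,u)-1$ and $\EE_{z\in Q_y}V^+(\phi^y(z))\,|\EE_u\chi(z,u)-1|$ are negligible.
\item[(c)] For good $y$, the quantity
$\EE_u|Q_y|^{-1}\big|\sum_{z\in Q'}\big(\Omega^+(z,u)-2^rb(y,u)\big)\big|$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (I), parts (a) and (b) follow by expanding in Fourier series and summing geometric progressions. Restricting to a residue class replaces the frequency $h$ by $qh$. Since $\chi^+=b$ does not depend on $z$, the quantity in (c) is $\lessapprox\cD\,\EE_ub$.

In case (II), squaring and differencing show that, for every box $B'$ with at most $R^2U_i$ integers on its $i$th side, every $\ell\in\RR^2$ and $0<|h|\le H_*$,
\begin{equation}\label{eq:quad}
 \sum_{z\in B'}e\big(\tfrac h2z\cdot Mz+\ell\cdot z\big)\lessapprox U_1U_2\,\cD_{|h|}.
\end{equation}
Restricting to a residue class replaces $h$ by $q^2h$. This proves (a) and the first claim of (b).

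Next, $|\EE_u\chi-1|$ is at most the sum of $|\EE_ue(h_1\phi_1+h_2\phi_2)|$ over $0<|(h_1,h_2)|\le H_*$. By \eqref{eq:quad}, the terms with $h_2\ne0$ total $\lessapprox\cD$ for every $z$. For $h_2=0$ we have
\[
 \EE_{z\in Q_y}|\EE_ue(h_1\phi_1)|^2\le\EE_{u,u'}\big|\EE_{z\in Q_y}e\big(h_1z\cdot M(u-u')\big)\big|\lessapprox\cD_{|h_1|}^2.
\]
As $V^+\lesssim H$, these terms contribute $\lessapprox H\sum_h\cD_h\le\cD$. This proves (b).

For (c), expand $\Omega^+-2b$ as $b$ times a sum of exponentials $e(h_0\phi^y+h_1\phi_1)$ with $(h_0,h_1)\ne0$ and bounded coefficients. Since $\phi_1$ is affine in $z$, the terms with $h_0\ne0$ contribute $\lessapprox\cD\,\EE_ub$ by \eqref{eq:quad}. For $h_0=0$ use $b\lessapprox H$ and
\[
 \EE_u\frac1{|Q_y|}\Big|\sum_{z\in Q'}e(h_1z\cdot Mu)\Big|\lessapprox\cD_{|h_1|}^2\lessapprox\cD_{|h_1|}.
\]
These terms also total $\lessapprox\cD$.
\end{proof}

The remaining factor $b$ is removed by averaging over the blocks.

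\begin{lemma}\label{lem:b}
For every $u\in\cU$ and every real polynomial $p$ of degree at most $D$,
\[
 \EE_y\big(b(y,u)-1\big)e(p(y))\lesssim R^{-1}+x^{-1/(100D)}.
\]
\end{lemma}

\begin{proof}
Expand $b-1$ in a Fourier series. In case (I) the phases are $A_h(y/N_1)^{\gamma-1}$, with $A_h=\gamma u\,h\cdot\lambda/N_1$ and $0<|h|\le HR^3$. So Lemma \ref{lem:osc} applies with $|\mathcal A|\lessapprox x^{2/15}$ and $S\gtrsim\rho x^{4/5}\gtrapprox x^{3/10}$.

In case (II), with $v_i=u_i/y_i$,
\[
 \phi_2=\tfrac\gamma2\phi(y)\big(2\gamma v_1v_2-\delta v_1^2-\delta v_2^2\big)\simeq\rho^2x^\gamma,
\]
since $1/5\le v_1/v_2\le5$. This function of $y$ is homogeneous of degree $2\gamma-2$. Integrate first along rays from the origin, with parameter $t=y_1/N_1$, and remove the Jacobian factor $t$ by partial integration. Lemma \ref{lem:osc} applies with $|\mathcal A|\lessapprox x^{1/15}$ and $S\gtrapprox x^{4/15}$.

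In both cases $|\mathcal A|S^{-1/2}\lessapprox x^{-1/60}$, and we take $\epsilon=x^{-1/100}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $G=e(\cP)$ and $\epsilon=x^{-\eta}$, and suppose that the sum exceeds $\epsilon|\cN|$ in modulus. In this proof $C$ denotes constants depending only on $D$, which may change from line to line. We take $\eta$ so small that each of the finitely many powers $\epsilon^{-C}$ that occur is smaller than $R^{1/10}$ and $x^{1/(200D)}$.

\smallskip\noindent\textbf{Localization.}
Each integer point lies in $Q_y$ for a set of $y\in\RR^l$ of volume $|Q_y|$. The blocks crossing the boundary of $B$ contribute $\lesssim H^rR^2\rho|\cN|$, and $H^rR^2\rho$ is negligible. By \eqref{eq:lip}, \eqref{eq:taylor} and Lemmas \ref{lem:D} and \ref{lem:local}(a), we may replace $\phi$ by $\phi^y$ and discard the $y$ which are not good, at a cost of $O(R^{-1}|\cN|)$. Therefore
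\begin{equation}\label{eq:large}
 \EE_y\ind_{\rm good}(y)\big|\EE_{z\in Q_y}V(\phi^y(z))G(z)\big|\gtrsim\epsilon.
\end{equation}

\smallskip\noindent\textbf{Passing to progressions.}
For integers $1\le t\le R$ we claim that
\begin{equation}\label{eq:inv}
 |\Omega(z+tu,u)-\Omega(z,u)|\lesssim R^{-1}\Omega^+(z,u).
\end{equation}
Both terms on the left vanish unless $\|\phi_2\|\le(HR^4)^{-1}$. Under this condition the shift changes $\phi_1$ by $2t\phi_2=O((HR^3)^{-1})$ modulo one. Then both terms vanish unless every coordinate of $\phi_1$ is within $2(HR^2)^{-1}$ of an integer. In that case $\phi^y$ changes by $O((HR)^{-1})$ modulo one, and \eqref{eq:inv} follows from \eqref{eq:lip}.

Let $y$ be good. By Lemma \ref{lem:local}(b), the inner average in \eqref{eq:large} equals $\EE_z\EE_u\Omega(z,u)G(z)+O(R^{-1})$. Now replace $z$ by $z+tu$. The boundary terms are supported on $2l$ fixed sub-boxes of $Q_y$ of relative size $O(R^{-1})$, so they are $O(R^{-1})$ by Lemma \ref{lem:local}(b) and (c). Using \eqref{eq:inv} and averaging over $t$, we get
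\[
 \int\big|\EE_{1\le t\le R}G(z+tu)\big|\,d\nu\gtrsim\epsilon,\qquad\text{where}\quad
 \int F\,d\nu=\EE_y\ind_{\rm good}(y)\EE_{z\in Q_y}\EE_u\Omega^+(z,u)F(z,u).
\]
The measure $\nu$ has mass $O(1)$.

Write $\cP(z)=\sum_\alpha\xi_\alpha z^\alpha$ and $\cP(z+tu)=\sum_jc_j(z,u)t^j$, so that
\begin{equation}\label{eq:cj}
 c_j(z,u)=\sum_\alpha\sum_{\substack{\alpha'\le\alpha\\|\alpha'|=j}}\binom\alpha{\alpha'}\xi_\alpha z^{\alpha-\alpha'}u^{\alpha'}.
\end{equation}
For multi-indices, $|\alpha|$ is the sum of the entries. By Lemma \ref{lem:weyl} in the variable $t$ and the pigeonhole principle, there is $q_0\le\epsilon^{-C}$ with
\begin{equation}\label{eq:major}
 \nu\big\{\|q_0c_j(z,u)\|\le R^{-1/2}\text{ for }1\le j\le D\big\}\ge\epsilon^C.
\end{equation}

\smallskip\noindent\textbf{Removing the sparse weight.}
Let $p(z,u)$ be a real polynomial of degree at most $D$ such that $|\partial_{z_i}p|\le R/U_i$ for $z\in\prod_i[N_i,3N_i]$ and $u\in\cU$. We claim that
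\begin{equation}\label{eq:claim}
 \nu\{\|p\|\le R^{-1/4}\}\ge\epsilon^C\quad\Longrightarrow\quad
 \big|\EE_{z\in\cN\cap\ZZ^l}\EE_ue(kp(z,u))\big|\gtrsim\epsilon^C\ \text{ for some }1\le k\le\epsilon^{-C-1}.
\end{equation}
Let $L=\lfloor\epsilon^{-C-1}\rfloor$ and $\Phi(t)=|\EE_{1\le n\le L}e(nt)|^2$. Then $\Phi(t)\ge1/2$ when $\|t\|\le R^{-1/4}$, so $\int\Phi(p)\,d\nu\gtrsim\epsilon^C$.

Cut $Q_y$ into $O(R^{10})$ boxes with sides at most $U_i/R^3$. On each of them $\Phi(p(\cdot,u))$ is constant up to $O(R^{-1})$. Apply Lemma \ref{lem:local}(c) to each box, and then drop the condition that $y$ is good, by positivity. This gives
\[
 \epsilon^C\lesssim\EE_u\EE_y\,b(y,u)\,\EE_{z\in Q_y}\Phi(p(z,u)).
\]
With negligible error the last average equals $\EE_v\Phi(p(y+v,u))$, where $v$ ranges over the real box $\prod_i[0,R^2U_i]$. The Fourier coefficients of $\Phi$ are nonnegative and sum to one. So Lemma \ref{lem:b}, applied for fixed $u$ and $v$, allows us to replace $b$ by $1$. Removing the shift $v$ and returning to integer points causes another negligible error. Hence
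\[
 \epsilon^C\lesssim\EE_{z\in\cN\cap\ZZ^l}\EE_u\Phi(p(z,u)).
\]
The constant term of $\Phi$ is $1/L$, so \eqref{eq:claim} follows.

\smallskip\noindent\textbf{Descent on the coefficients.}
We show by downward induction on $j=D+1,\dots,1$ that there is a positive integer $q\le\epsilon^{-C}$ with
\begin{equation}\label{eq:ind}
 \|q\xi_\alpha\|\le\epsilon^{-C}\rho^{-j}N^{-\alpha}\qquad\text{whenever }|\alpha|\ge j.
\end{equation}
For $j=D+1$ there is nothing to prove. Suppose that $q$ works for $j+1$. Form $p$ from $qq_0c_j$ by subtracting from each $q\xi_\alpha$, $|\alpha|>j$, its nearest integer. Then $p\equiv qq_0c_j\pmod1$ at integer points. The terms of \eqref{eq:cj} with $|\alpha|=j$ do not involve $z$, so
\[
 |\partial_{z_i}p|\le\epsilon^{-C}\rho^{-j-1}\rho^j/N_i\le R/U_i.
\]
On the set in \eqref{eq:major} we have $\|p\|\le qR^{-1/2}\le R^{-1/4}$. Thus \eqref{eq:claim} applies, and we may use Lemma \ref{lem:weyl} for the polynomial $kqq_0c_j$ in the variables $(z,u)$. The monomials in \eqref{eq:cj} are distinct and nonconstant, and $N^{\alpha-\alpha'}U^{\alpha'}\simeq\rho^jN^\alpha$. After multiplying the resulting denominator by $D!$ to absorb the binomial coefficients, we obtain \eqref{eq:ind} for $j$.

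\smallskip\noindent\textbf{Conclusion.}
By \eqref{eq:ind} with $j=1$, the function $G$ is constant up to $O(R^{-1})$ on the intersection of a residue class modulo $q$ with any sub-box of $Q_y$ of sides at most $U_i/R^2$. Each block splits into $O(R^{10})$ such pieces. By Lemma \ref{lem:local}(a), the left side of \eqref{eq:large} is $O(R^{-1})$. For large $x$ this is a contradiction.
\end{proof}

We now turn to sums weighted by the von Mangoldt function $\Lambda$.

\begin{theorem}\label{thm:1}
There is $\eta=\eta(\gamma,d)>0$ such that, for all intervals $I\subset[x,2x]$ and all real polynomials $P$ of degree at most $d$,
\[
 \sum_{k\in I}\Lambda(k)V(k^\gamma)e(P(k))\lesssim x^{1-\eta}.
\]
\end{theorem}

\begin{proof}
Let $\eta_0<\kappa/2$ be admissible in Proposition \ref{prop} for $D=2d$, and let $\varepsilon>0$ be arbitrarily small. Heath-Brown's identity \cite{hb} states that, for $k\le2x$,
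\[
 \Lambda(k)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=k\\m_1,\dots,m_j\le(2x)^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1,
\]
where $\mu$ is the M\"obius function. Put $\Delta=x^{-\eta_0/14}$. Split each variable into ranges $[K,(1+\Delta)K)$, and call $K$ the size of the variable. Replace $n_1$ by its size inside the logarithm, and discard the products of ranges that are not contained in $I$. By \eqref{eq:count} and the divisor bound, the error is $O(\Delta x^{1+\varepsilon})$. We are left with $O(\Delta^{-6}x^\varepsilon)$ sums $\Sigma$ in which the variables are independent. It suffices to show that each is $O(x^{1-\eta_0/2+\varepsilon})$.

\smallskip\noindent\textbf{Sums with long smooth variables.}
Suppose that no product of sizes lies in $[x^{1/15},x^{11/30}]$. Then the sizes below $x^{1/15}$ have product below $x^{1/15}$, because $2/15<11/30$. The other sizes exceed $x^{11/30}$, so there are one or two of them. The corresponding variables carry no M\"obius factor, because $11/30>1/3$. Fix the small variables. Proposition \ref{prop} applies to the remaining sum, in case (I) with $r=1$ or in case (II). It gives $\Sigma\lesssim x^{1-\eta_0+\varepsilon}$.

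\smallskip\noindent\textbf{Bilinear sums.}
Otherwise
\[
 \Sigma=\sum_{K\le m\le2K}\ \sum_{N\le n\le2N}a_mb_nV((mn)^\gamma)e(P(mn)),
\]
with $KN\simeq x$, $x^{1/15}\le N\le x^{11/30}$ and $a_m,b_n\lesssim x^\varepsilon$. By the Cauchy--Schwarz inequality, $|\Sigma|^2\lesssim x^\varepsilon K\sum_{n,n'}|\Sigma_{n,n'}|$, where
\[
 \Sigma_{n,n'}=\sum_{K\le m\le2K}V\big((m/K)^\gamma\lambda\big)e\big(P(mn)-P(mn')\big),\qquad\lambda=\big((Kn)^\gamma,(Kn')^\gamma\big).
\]
Let $E(n,n')$ be the number of $h\in\ZZ^2$ with $0<|h|\le H_*$ and $|h\cdot\lambda|<x^{4/5}$. If $E(n,n')=0$, then case (I) of Proposition \ref{prop} gives $\Sigma_{n,n'}\lesssim x^{-\eta_0}K$.

If $E(n,n')\ge1$, we majorize $|V|$ by $V^+$, expand in a Fourier series and use Lemma \ref{lem:vdc}. This gives
\[
 \Sigma_{n,n'}\lessapprox K\big(1+E(n,n')\big)+x^{2\delta}\big(x^{1/2}+Kx^{-2/5}\big)\lesssim KE(n,n'),
\]
since $K\gtrsim x^{19/30}$. Each $h$ counted by $E(n,n')$ has $|h_1|\simeq|h_2|$ and
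$\big||h_1/h_2|-(n'/n)^\gamma\big|\lesssim x^{4/5-\gamma}/|h_2|$. Applying Lemma \ref{lem:fi} on dyadic ranges of $|h_2|$, we find
\[
 \sum_{n,n'}E(n,n')\lessapprox x^\delta N+x^{\delta+4/5-\gamma}N^2\lesssim x^{-\kappa}N^2.
\]
Therefore $|\Sigma|^2\lesssim x^{\varepsilon-\eta_0}K^2N^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
It is enough to treat the primes in $(x,x']$, where $x'\le2x$. Let $\eta$ be as in Theorem \ref{thm:1}, decreased so that $\eta<\theta$, and put $\Delta=x^{-\eta/2}$. Cut $(x,x']$ into $O(\Delta^{-1})$ intervals $I$ of length at most $\Delta x$. By \eqref{eq:psi}, on such an interval $\psi=\psi_0(1+O(\Delta))$, where $\psi_0$ is one of the values of $\psi$ and $\Delta\psi_0\gtrsim1/H$.

Let $J$ be the arc $\pm[0,\psi_0)$, and let $J'$ be the $O(\Delta\psi_0)$-neighbourhood of its endpoints. For $k\in I$,
\[
 \frac{\ind(\{\pm k^\gamma\}<\psi(k))}{\psi(k)}-1=\frac1{\psi_0}\int_J\big(W_H(k^\gamma-\beta)-1\big)\,d\beta
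 +O\Big(\frac{\Delta\ind_J(k^\gamma)+\ind_{J'}(k^\gamma)}{\psi_0}\Big).
\]
Multiply by $\Lambda(k)e(P(k))$ and sum over $k$ and $I$. By Theorem \ref{thm:1} the main terms give $O(\Delta^{-1}x^{1-\eta})$. By \eqref{eq:arc} the error terms give $O(\Delta x\log x)$. Proper prime powers contribute $O(x^{1/2+\delta}\log x)$.
\end{proof}

\section{Variational estimates}\label{sec:var}

From now on $P$ is the polynomial mapping of the introduction. Let $\vartheta(N)=\sum_{p\le N}\log p$ and
\[
 M_Nf=\frac1{\vartheta(N)}\sum_{p\le N}(f\circ T^{P(p)})\log p,\qquad
 H_Nf=\sum_{p\le N}\big(f\circ T^{P(p)}-f\circ T^{P(-p)}\big)\frac{\log p}p.
\]
By \cite[Theorem C]{tr1} and Calder\'on's transference principle, for $1<s<\infty$ and $r>2$,
\begin{equation}\label{eq:primes}
 \|V_r(M_Nf)\|_{L^s}+\|V_r(H_Nf)\|_{L^s}\lesssim\frac r{r-2}\|f\|_{L^s},
\end{equation}
uniformly in the coefficients of $P$. We compare our operators with these by means of
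\[
 S_Nf=\sum_{p\le N}g(p)\,f\circ T^{P(p)},\qquad g(p)=\Big(\frac{\ind_\bfP(p)}{\psi(p)}-1\Big)\log p.
\]

\begin{lemma}\label{lem:comp}
For $1<s<\infty$ there is $\eta_s>0$ with $\|S_Nf\|_{L^s}\lesssim N^{1-\eta_s}\|f\|_{L^s}$. If $a_N=N$ or $a_N=\vartheta(N)$, then $E_N=S_N/a_N$ satisfies $\|V_2(E_Nf)\|_{L^s}\lesssim\|f\|_{L^s}$, and $E_Nf\to0$ almost everywhere.
\end{lemma}

\begin{proof}
For $s=2$ the first claim follows from the spectral theorem and Theorem \ref{thm:C}, applied to the polynomials $\xi\cdot P$ with $\xi\in\RR^m$. By \eqref{eq:arc} we have $\sum_{p\le N}|g(p)|\lesssim N\log N$, which bounds the norm of $S_N$ on $L^1$ and on $L^\infty$. Interpolation gives the first claim for all $s$.

We split the variation into long and short parts, as in \cite{zk,mtz,tr}. Let $N_k=k^A$, where $A\ge3$ is an integer with $A\eta_s>1$. Finitely many initial values of $N$ may be ignored. Put $v_k=\sum_{N_k\le N<N_{k+1}}|E_{N+1}f-E_Nf|$. Then
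\[
 V_2(E_Nf)\lesssim\sum_k|E_{N_k}f|+\Big(\sum_kv_k^2\Big)^{1/2}.
\]
The first sum has $L^s$ norm $O(\|f\|_{L^s})$ by the choice of $A$. Since $N_{k+1}-N_k\simeq N_k/k\ge N_k^{2/3}$, the bound \eqref{eq:arc} gives
\[
 \sum_{N_k<p\le N_{k+1}}|g(p)|+a_{N_{k+1}}-a_{N_k}\lesssim\frac{N_k\log k}k.
\]
Also $a_N\simeq N$, so $\|v_k\|_{L^s}\lesssim k^{-1}(\log k)^2\|f\|_{L^s}$. With $u=\min(2,s)>1$, Minkowski's inequality bounds the $L^s$ norm of the second term by $(\sum_k\|v_k\|_{L^s}^u)^{1/u}\lesssim\|f\|_{L^s}$. Thus $E_Nf$ converges almost everywhere, and by the first claim the limit is zero.
\end{proof}

\subsection{Averaging operators}
We prove Theorem \ref{thm:A}. Let $\Psi_N=\sum_{p\in\bfP_N}\log p/\psi(p)$ and
\[
 \mathcal M_Nf=\frac1{\Psi_N}\sum_{p\in\bfP_N}(f\circ T^{P(p)})\frac{\log p}{\psi(p)}
 =\frac{\vartheta(N)}{\Psi_N}\Big(M_Nf+\frac{S_Nf}{\vartheta(N)}\Big).
\]
Lemma \ref{lem:comp}, applied to the one-point system, shows that $\Psi_N/\vartheta(N)$ tends to $1$ and has finite $2$-variation. The same then holds for its reciprocal. By \eqref{eq:primes} and Lemma \ref{lem:comp}, the operators $\mathcal M_N$ satisfy the required inequality, and $\mathcal M_Nf-M_Nf\to0$ almost everywhere.

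We remove the weights as in \cite[Proposition 5.2]{mtz}. The function $\omega(n)=\psi(n)/\log n$ decreases, and partial summation gives
\[
 |\bfP_N|\,\mathscr A_N=\sum_{n<N}\big(\omega(n)-\omega(n+1)\big)\Psi_n\mathcal M_n+\omega(N)\Psi_N\mathcal M_N.
\]
So $\mathscr A_N$ is a convex combination of the $\mathcal M_n$. For each $n_0$, the total weight of the indices $n\le n_0$ is nonincreasing in $N$ and tends to zero. Taking quantiles, we get $\mathscr A_N=\int_0^1\mathcal M_{n(N,t)}\,dt$, where $n(N,t)$ is nondecreasing in $N$ and tends to infinity. Therefore $V_r(\mathscr A_Nf)\le V_r(\mathcal M_Nf)$ pointwise, and $\lim\mathscr A_Nf=\lim M_Nf$ almost everywhere. The same computation with $\psi=1$ shows that $\lim M_Nf$ is the limit of the unweighted averages along all primes. \qed

\subsection{The truncated Hilbert transform}
We prove Theorem \ref{thm:B}. By partial summation,
\[
 \sum_{p\le N}\frac{g(p)}p\,f\circ T^{P(p)}=\frac{S_Nf}N+\sum_{n<N}\frac{S_nf}{n(n+1)}.
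\]
The $2$-variation of the first term is controlled by Lemma \ref{lem:comp}. The $1$-variation of the second has $L^s$ norm $\lesssim\sum_nn^{-1-\eta_s}\|f\|_{L^s}\lesssim\|f\|_{L^s}$. The same holds with $P(-n)$ in place of $P(n)$. Subtracting the two sums, we get
\[
 \|V_2(\mathscr H_Nf-H_Nf)\|_{L^s}\lesssim\|f\|_{L^s},
\]
and \eqref{eq:primes} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ag} Y.~Akbal and A.\,M.~G\"ulo\u glu, \emph{Waring--Goldbach problem with Piatetski-Shapiro primes}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 449--467.
\bibitem{bf} A.~Balog and J.~Friedlander, \emph{A hybrid of theorems of Vinogradov and Piatetski-Shapiro}, Pacific J. Math. \textbf{156} (1992), 45--62.
\bibitem{bou} J.~Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.
\bibitem{fi} \'E.~Fouvry and H.~Iwaniec, \emph{Exponential sums with monomials}, J. Number Theory \textbf{33} (1989), 311--333.
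\bibitem{gk} S.\,W.~Graham and G.~Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.
\bibitem{gt} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540; erratum, \textbf{179} (2014), 1175--1183.
\bibitem{hb} D.\,R.~Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.
\bibitem{lav} P.~LaVictoire, \emph{Universally $L^1$-bad arithmetic sequences}, J. Anal. Math. \textbf{113} (2011), 241--263.
\bibitem{mstt} K.~Matom\"aki, X.~Shao, T.~Tao and J.~Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals I. All intervals}, Forum Math. Pi \textbf{11} (2023), e29.
\bibitem{m} M.~Mirek, \emph{$\ell^p(\ZZ)$-boundedness of discrete maximal functions along thin subsets of primes and pointwise ergodic theorems}, Math. Z. \textbf{279} (2015), 27--59.
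\bibitem{mtz} M.~Mirek, B.~Trojan and P.~Zorin-Kranich, \emph{Variational estimates for averages and truncated singular integrals along the prime numbers}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5403--5423.
\bibitem{mou} H.~Mousavi, \emph{Polynomial configurations and pointwise averages along Piatetski-Shapiro primes}, arXiv:2611.04575, 2026.
\bibitem{ps} I.\,I.~Piatetski-Shapiro, \emph{On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sb. \textbf{33} (1953), 559--566.
\bibitem{rs} J.~Rivat and P.~Sargos, \emph{Nombres premiers de la forme $\lfloor n^c\rfloor$}, Canad. J. Math. \textbf{53} (2001), 414--433.
\bibitem{sp} L.~Spiegelhofer, \emph{Piatetski-Shapiro sequences via Beatty sequences}, Acta Arith. \textbf{166} (2014), 201--229.
\bibitem{tr1} B.~Trojan, \emph{Variational estimates for discrete operators modeled on multi-dimensional polynomial subsets of primes}, Math. Ann. \textbf{374} (2019), 1597--1656.
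\bibitem{tr} B.~Trojan, \emph{Variational estimates for operators over some thin subsets of primes}, arXiv preprint, 2018.
\bibitem{wrl} M.~Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. \textbf{64} (1988), 315--336.
\bibitem{zk} P.~Zorin-Kranich, \emph{Variation estimates for averages along primes and polynomials}, J. Funct. Anal. \textbf{268} (2015), 210--238.
\end{thebibliography}

\end{document}
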